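# A Short Proof of the Compound-Free Condition for $k$-Contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalin et al. bounded the logarithmic norm of the $k$-additive compound of an $n\times n$ matrix $A$ in terms of the trace of $A$ and a logarithmic norm of $-A$. This gives a test for $k$-contraction that involves only $n\times n$ matrices. Their proof passes through a duality between the $k$ and $(n-k)$ compounds, and treats the $L_1$, $L_2$, and $L_\infty$ norms separately. We obtain the bound from one bilinear identity and Hölder's inequality. The argument needs no duality between compounds and no closed-form expression for any logarithmic norm. It is the same for every $p\in[1,\infty]$, so it also extends the theorem to all $L_p$ norms.

## I. Introduction

In a contracting system, the distance between any two trajectories decays exponentially [1]. Such a system has at most one equilibrium, so multi-stable models call for a weaker notion. One such notion is $k$-contraction, introduced by Wu et al. [2] on the basis of Muldowney's work [3]. It asks for the decay of $k$-dimensional volumes rather than distances. The case $k=2$ allows several equilibria, yet in a time-invariant system it forces each bounded trajectory to converge to one of them [4].

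The usual test for $k$-contraction involves a logarithmic norm (log norm) of the $k$-additive compound of the Jacobian, a matrix with $\binom nk$ rows. The main theorem of Dalin et al. [5] removes the need to form this matrix. It states that
$$
\mu_{p,T^{(k)}}(A^{[k]})\le \operatorname{tr}(A)+(n-k)\mu_{q,T}(-A)
$$
for any invertible weight $T$ and any $p\in\{1,2,\infty\}$, with $q$ the conjugate exponent. The extension to other values of $p$ is suggested there as a topic for further work.

The proof in [5] has several stages. Jacobi's identity for complementary minors gives a duality between $A^{(k)}$ and $A^{(n-k)}$, and differentiation turns it into a duality between $A^{[k]}$ and $A^{[n-k]}$. Two lemmas, on transposition and on signed permutations, transfer this to log norms. Finally, Muldowney's closed-form expressions are used to show, one norm at a time, that $\mu_p(A^{[k]})/k$ is non-increasing in $k$.

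Here, we replace these stages by a single lemma: the linear map
$$
B\mapsto \frac{\operatorname{tr}(B)I-B^{[k]}}{n-k}
$$
does not increase norms, from the induced $L_q$ norm to the induced $L_p$ norm. Since it sends the identity to the identity, it does not increase log norms either, and this is the theorem. The proof starts from the definitions. Beyond elementary properties of determinants and norms, it uses only Hölder's inequality and, for the weight $T$, the Cauchy–Binet formula.

For $p=2$, conditions of this type go back to Smith [6]. Compound-free conditions of a different kind, based on matrix inequalities, appear in [7]. Induced norms of multiplicative compounds are studied in [8]. Other related tools are the Kronecker-product formulas for compounds in [9] and the computation of $L_p$ norms of Kronecker products in [10]. None of these results is used below. We are not aware of an earlier proof of the bound for general $p$.

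Section II fixes the definitions, and Section III proves the theorem. Section IV applies it to $k$-contraction, and Section V concludes.

Throughout, $e^1,\dots,e^n$ is the canonical basis of $\mathbb R^n$, and $b_{ij}$ is entry $(i,j)$ of a matrix $B$. The exponents $p,q\in[1,\infty]$ always satisfy $1/p+1/q=1$, with $1/\infty:=0$.

## II. Preliminaries

The material in this section is standard. Let $Q(k,n)$ be the collection of $k$-element subsets of $\{1,\dots,n\}$, in lexicographic order. The elements of $\alpha\in Q(k,n)$ are written $\alpha_1<\dots<\alpha_k$. Put $r:=\binom nk$, and index the coordinates of $\mathbb R^r$ by $Q(k,n)$.

### A. Compound matrices

For $B\in\mathbb R^{n\times n}$, let $B(\alpha|\beta)$ be the minor with rows $\alpha$ and columns $\beta$. The *$k$-multiplicative compound* $B^{(k)}$ is the $r\times r$ matrix of these minors. The *$k$-additive compound* is
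$$
B^{[k]}:=\frac{d}{d\varepsilon}(I_n+\varepsilon B)^{(k)}\Big|_{\varepsilon=0}.
$$
The Cauchy–Binet formula states that $(BC)^{(k)}=B^{(k)}C^{(k)}$. Applying it to $T(I_n+\varepsilon B)T^{-1}$ and differentiating gives
$$
(TBT^{-1})^{[k]}=T^{(k)}B^{[k]}(T^{(k)})^{-1}. \tag{1}
$$

The entries of $B^{[k]}$ are well known [11]. We include their derivation for completeness.

**Proposition 1.** *Entry $(\alpha,\beta)$ of $B^{[k]}$ equals*

1. *$\sum_{i\in\alpha}b_{ii}$, if $\alpha=\beta$;*
2. *$(-1)^{\ell+m}b_{ij}$, if $\alpha\setminus\beta=\{i\}$ and $\beta\setminus\alpha=\{j\}$, where $i=\alpha_\ell$ and $j=\beta_m$;*
3. *$0$, otherwise.*

*In particular, $B\mapsto B^{[k]}$ is linear, $I_n^{[k]}=kI_r$, and $B^{[n]}=\operatorname{tr}(B)$.*

*Proof.* We need the coefficient of $\varepsilon$ in the minor $(I_n+\varepsilon B)(\alpha|\beta)$. In case 1, only the product of the diagonal entries contributes. In the other cases, each row indexed by $\alpha\setminus\beta$ is a multiple of $\varepsilon$. In case 3 there are at least two such rows, so the coefficient is zero. In case 2, factor $\varepsilon$ out of row $\ell$ and then set $\varepsilon=0$. Column $m$ now vanishes except for $b_{ij}$ in row $\ell$, and deleting this row and column leaves $I_{k-1}$. ∎

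### B. Logarithmic norms

Let $|\cdot|_p$ be the $L_p$ vector norm. The induced matrix norm and log norm are
$$
\|M\|_p:=\max_{|u|_p=1}|Mu|_p=\max_{|u|_p=|v|_q=1}v^\top Mu,
\qquad
\mu_p(M):=\lim_{\varepsilon\downarrow0}\frac{\|I+\varepsilon M\|_p-1}{\varepsilon}.
$$
The definition gives $\mu_p(cI+dM)=c+d\mu_p(M)$ for $c\in\mathbb R$ and $d\ge0$. For an invertible $H$, the scaled norm $|Hu|_p$ induces the log norm $\mu_{p,H}(M):=\mu_p(HMH^{-1})$.

### C. $k$-contraction

Let $f$ be $C^1$, and suppose that the solutions of
$$
\dot x=f(t,x) \tag{2}
$$
evolve in a convex set $\Omega\subseteq\mathbb R^n$. Write $J:=\partial f/\partial x$. If some log norm $\mu$ satisfies
$$
\mu(J^{[k]}(t,x))\le-\eta<0\quad\text{for all } t\ge0,\ x\in\Omega, \tag{3}
$$
then (2) is $k$-contracting with rate $\eta$ in the corresponding norm [2]. This fact is used only in Section IV.

## III. Main Result

**Definition 1** ([5]). Given an invertible $T\in\mathbb R^{n\times n}$, the *$k$-shifted log norm* of $A\in\mathbb R^{n\times n}$ is
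$$
\tau_{p,k}(A):=\operatorname{tr}(A)+(n-k)\mu_{q,T}(-A).
$$

**Theorem 2.** *Let $A,T\in\mathbb R^{n\times n}$, with $T$ invertible. For every $k\in\{1,\dots,n\}$ and every $p\in[1,\infty]$,*
$$
\mu_{p,T^{(k)}}(A^{[k]})\le\tau_{p,k}(A). \tag{4}
$$

The theorem of [5] is the case $p\in\{1,2,\infty\}$. The proof rests on one auxiliary result.

**Lemma 3.** *Let $B\in\mathbb R^{n\times n}$, $1\le k<n$, and $p\in[1,\infty]$. Then*
$$
\|\operatorname{tr}(B)I_r-B^{[k]}\|_p\le(n-k)\|B\|_q .
$$

*Proof.* For $u\in\mathbb R^r$ and $\gamma\in Q(k+1,n)$, define
$$
u^\gamma:=\sum_{s=1}^{k+1}(-1)^s\,u_{\gamma\setminus\{\gamma_s\}}\,e^{\gamma_s}\in\mathbb R^n .
$$
Thus $u^\gamma$ lists, with alternating signs, the coordinates of $u$ indexed by subsets of $\gamma$. We claim that for all $u,v\in\mathbb R^r$,
$$
v^\top\big(\operatorname{tr}(B)I_r-B^{[k]}\big)u=\sum_{\gamma\in Q(k+1,n)}(u^\gamma)^\top B\,v^\gamma . \tag{5}
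$$
To see this, compute the coefficient of $v_\alpha u_\beta$ on the right in each case of Proposition 1. Only sets $\gamma\supseteq\alpha\cup\beta$ contribute.

1. The sets are $\alpha\cup\{i\}$ with $i\notin\alpha$. They give $\sum_{i\notin\alpha}b_{ii}=\operatorname{tr}(B)-\sum_{i\in\alpha}b_{ii}$.
2. The only set is $\gamma=\alpha\cup\beta$. It gives $(-1)^{s+t}b_{ij}$, where $i=\gamma_s$ and $j=\gamma_t$. Here $(s,t)=(\ell,m+1)$ if $i<j$, and $(s,t)=(\ell+1,m)$ if $i>j$. So the coefficient is $-(-1)^{\ell+m}b_{ij}$.
3. There is no such set, and the coefficient is zero.

These agree with the coefficients on the left, which proves (5).

Each $\alpha\in Q(k,n)$ lies in exactly $n-k$ sets $\gamma$, so each coordinate of $u$ is listed exactly $n-k$ times among the vectors $u^\gamma$. Hence the sequence $(|u^\gamma|_p)_\gamma$ has $L_p$ norm $(n-k)^{1/p}|u|_p$. Likewise, $(|v^\gamma|_q)_\gamma$ has $L_q$ norm $(n-k)^{1/q}|v|_q$. Applying Hölder's inequality to each term of (5), and then to the sum, gives
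$$
v^\top\big(\operatorname{tr}(B)I_r-B^{[k]}\big)u
\le\|B\|_q\sum_\gamma|u^\gamma|_p|v^\gamma|_q
\le(n-k)\|B\|_q\,|u|_p|v|_q .
$$
Maximizing over $|u|_p=|v|_q=1$ proves the lemma. ∎

*Proof of Theorem 2.* By (1), replacing $A$ with $TAT^{-1}$ reduces the claim to the case $T=I_n$. For $k=n$, both sides of (4) equal $\operatorname{tr}(A)$.

For $k<n$, let $\Phi(B):=(\operatorname{tr}(B)I_r-B^{[k]})/(n-k)$. This map is linear and $\Phi(I_n)=I_r$, so Lemma 3 gives
$$
\|I_r+\varepsilon\Phi(-A)\|_p=\|\Phi(I_n-\varepsilon A)\|_p\le\|I_n-\varepsilon A\|_q .
$$
Subtract $1$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$ to obtain $\mu_p(\Phi(-A))\le\mu_q(-A)$. Since $A^{[k]}=\operatorname{tr}(A)I_r+(n-k)\Phi(-A)$, this is (4). ∎

The proof is now complete. The following remarks relate it to known results.

**Remark 1.** Two of the underlying ideas are classical. Entry $i$ of $u^\gamma$ is coordinate $\gamma$ of $-e^i\wedge u$, and (5) is a coordinate form of the anticommutation relation between exterior and interior multiplication. The passage from norms to log norms, for a linear contraction that preserves the identity, is a standard device in the theory of numerical ranges [12].

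**Remark 2.** If Muldowney's formulas [3] are taken as given, as they are in [5], then the three classical cases can also be checked by splitting off the trace. Let $T=I_n$. Exchanging the order of summation in the formula for $p=\infty$ gives
$$
\mu_\infty(A^{[k]})=\max_{\alpha}\sum_{i\in\alpha}\Big(a_{ii}+\sum_{j\notin\alpha}|a_{ij}|\Big)
=\operatorname{tr}(A)+\max_\alpha\sum_{j\notin\alpha}\Big(-a_{jj}+\sum_{i\in\alpha}|a_{ij}|\Big),
$$
and each of the last $n-k$ summands is at most $\mu_1(-A)$. For $p=1$, exchange rows and columns. For $p=2$, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $(A+A^\top)/2$. Then
$$
\mu_2(A^{[k]})=\sum_{i\le k}\lambda_i=\operatorname{tr}(A)+\sum_{i>k}(-\lambda_i),
$$
and $-\lambda_i\le-\lambda_n=\mu_2(-A)$. This last estimate is essentially Smith's [6]. Lemma 3 makes all three formulas unnecessary.

**Remark 3.** The duality relations of [5] were not used above, but they too can be derived briefly, by a classical argument. Let $A\in\mathbb C^{n\times n}$ and $k<n$. Write $\bar\alpha$ for the complement of $\alpha$, and put $\sigma(\alpha):=(-1)^{\alpha_1+\dots+\alpha_k}$. Let $U$ send the basis vector indexed by $\alpha$ to $\sigma(\alpha)$ times the one indexed by $\bar\alpha$. Complementation reverses the lexicographic order, so $U$ is the anti-diagonal matrix of [5]. Entry $(\alpha,\beta)$ of $(A^{(k)})^\top U^\top A^{(n-k)}U$ is
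$$
\sum_{\delta\in Q(k,n)}\sigma(\delta)\sigma(\beta)\,A(\delta|\alpha)\,A(\bar\delta|\bar\beta).
$$
This is the Laplace expansion, along the columns $\beta$, of the determinant obtained from $A$ by overwriting the columns $\beta$ with the columns $\alpha$. That determinant has a repeated column unless $\alpha=\beta$. Hence
$$
(A^{(k)})^\top U^\top A^{(n-k)}U=\det(A)I_r .
$$
Replacing $A$ by $I_n+\varepsilon A$ and differentiating at zero gives $(A^{[k]})^\top+U^\top A^{[n-k]}U=\operatorname{tr}(A)I_r$.

## IV. Applications

Theorem 2 makes the compound-free test of [5] available in every scaled $L_p$ norm.

**Corollary 4.** *Fix $p\in[1,\infty]$, $k\in\{1,\dots,n\}$, and an invertible $T\in\mathbb R^{n\times n}$. Suppose that*
$$
\operatorname{tr}(J(t,x))+(n-k)\mu_{q,T}(-J(t,x))\le-\eta<0\quad\text{for all } t\ge0,\ x\in\Omega.
$$
*Then (2) is $k$-contracting with rate $\eta$ in the $L_p$ norm scaled by $T^{(k)}$.*

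*Proof.* Theorem 2, applied to $A=J(t,x)$, yields (3). ∎

For a given weight, an intermediate value of $p$ may succeed where all three classical values fail.

**Example 1.** Let $n=3$, $k=2$, $T=I_3$, and
$$
A=-\tfrac{35}{4}I_3-N,\qquad N:=\begin{bmatrix}-16&8&0\\2&-1&0\\0&0&0\end{bmatrix}.
$$
The matrix $A$ has the eigenvalue $33/4$, so $\dot x=Ax$ is not contracting. Here $\tau_{p,2}(A)=\mu_q(N)-\tfrac12$, and the values
$$
\tau_{1,2}(A)=\tfrac12,\qquad \tau_{2,2}(A)=\tfrac12\big(\sqrt{325}-18\big),\qquad \tau_{\infty,2}(A)=\tfrac{13}{2}
$$
are all positive. On the other hand, along the solutions of $\dot z=Nz$,
$$
\frac{d}{dt}|z|_4^4=-4\big((2z_1)^3-z_2^3\big)(2z_1-z_2)\le0 .
$$
Thus $\|\exp(Nt)\|_4\le1$ for all $t\ge0$, and so $\mu_4(N)\le0$. Therefore $\tau_{4/3,2}(A)\le-\tfrac12$, and $\dot x=Ax$ is $2$-contracting in the $L_{4/3}$ norm. □

## V. Conclusion

The compound-free bound of Dalin et al. comes from a counting fact: each $k$-element subset of $\{1,\dots,n\}$ has $n-k$ one-element extensions. Identity (5) writes the bilinear form of $\operatorname{tr}(B)I_r-B^{[k]}$ as a sum over these extensions, and Hölder's inequality then gives the bound for all $L_p$ norms at once. A natural next question is which other norms on $\mathbb R^n$ and $\mathbb R^r$ admit the same estimate.

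## References

[1] W. Lohmiller and J.-J. E. Slotine, "On contraction analysis for non-linear systems," *Automatica*, vol. 34, pp. 683–696, 1998.

[2] C. Wu, I. Kanevskiy, and M. Margaliot, "$k$-contraction: Theory and applications," *Automatica*, vol. 136, 110048, 2022.

[3] J. S. Muldowney, "Compound matrices and ordinary differential equations," *Rocky Mountain J. Math.*, vol. 20, pp. 857–872, 1990.

[4] M. Y. Li and J. S. Muldowney, "On R. A. Smith's autonomous convergence theorem," *Rocky Mountain J. Math.*, vol. 25, no. 1, 1995.

[5] O. Dalin, R. Ofir, E. Bar-Shalom, A. Ovseevich, F. Bullo, and M. Margaliot, "Verifying $k$-contraction without computing $k$-compounds," arXiv:2209.01046, 2022. Journal version: *IEEE Trans. Automat. Control*, vol. 69, pp. 1492–1506, 2024. Statements about [5] in the text refer to the arXiv version.

[6] R. A. Smith, "Some applications of Hausdorff dimension inequalities for ordinary differential equations," *Proc. Roy. Soc. Edinburgh Sect. A*, vol. 104, pp. 235–259, 1986.

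[7] A. Cecilia, S. Zoboli, D. Astolfi, U. Serres, and V. Andrieu, "Generalized Lyapunov conditions for $k$-contraction: Analysis and feedback design," arXiv:2311.18388.

[8] L. Elsner, D. Hershkowitz, and H. Schneider, "Bounds on norms of compound matrices and on products of eigenvalues," *Bull. London Math. Soc.*, vol. 32, pp. 15–24, 2000.

[9] R. Ofir and M. Margaliot, "Multiplicative and additive compounds via Kronecker products and Kronecker sums," arXiv:2401.02100.

[10] C. Wu, R. Pines, M. Margaliot, and J.-J. Slotine, "Generalization of the multiplicative and additive compounds of square matrices and contraction in the Hausdorff dimension," arXiv:2012.13441.

[11] B. Schwarz, "Totally positive differential systems," *Pacific J. Math.*, vol. 32, pp. 203–229, 1970.

[12] F. F. Bonsall and J. Duncan, *Numerical Ranges of Operators on Normed Spaces and of Elements of Normed Algebras*. Cambridge University Press, 1971.
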